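\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the double scaling limit for the d-PII equation with boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Duits and Holcomb showed that the positive solution of the discrete Painlev\'e II equation that equals one at both ends of a long interval converges, in a double scaling limit, to a tronqu\'ee solution of the Painlev\'e II equation with a prescribed first real pole. We give a short and elementary proof of this theorem, including the existence and uniqueness of the discrete solution and of its limit. A maximum principle for quotients traps the discrete solution between explicit sequences. The resulting bounds give compactness and both boundary conditions for the limit, and the same principle shows that only one limit is possible.
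\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the discrete Painlev\'e II equation (d-PII)
\begin{equation}\label{eq:dPII}
  a_{k+1}+a_{k-1}=\frac{k+\varepsilon}{t}\,\frac{2a_k}{1-a_k^2},\qquad k=0,\ldots,n-2,
\end{equation}
where $t,\varepsilon>0$ and $n\geq 2$, subject to the boundary conditions
\begin{equation}\label{eq:BC}
  a_{-1}=a_{n-1}=1.
\end{equation}
Duits and Holcomb \cite{DH} proved that, if $n\to\infty$ with $t-n$ of order $n^{1/3}$, the solution near the right boundary is described by a solution of the Painlev\'e II equation (PII)
\begin{equation}\label{eq:PII}
  y''(x)=xy(x)+2y(x)^3
\end{equation}
that has a pole at the position of the boundary. Our purpose is to give a simpler proof of their theorem. The precise statements are in Section \ref{sec:state}. We first discuss the original proof and the sources of the method that replaces it.

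\subsubsection*{The double scaling limit}

On the half-line and with $\varepsilon=1$, equation \eqref{eq:dPII} is satisfied by the Verblunsky coefficients of a weight on the unit circle \cite{PS,VA1}. In that setting the Riemann--Hilbert analysis of \cite{BDJ} applies and leads to the Hastings--McLeod solution \cite{HM} of \eqref{eq:PII}. The second boundary condition in \eqref{eq:BC} comes from circular $\beta$-ensembles with a closing gap \cite{DH}, and for this problem no explicit weight is at hand.

The proof in \cite{DH}, which is the only one we know of, has two parts. The first produces the limit. It starts from the isomonodromy description \cite{FIKN} of the tronqu\'ee solutions, proves the lower bound $y(x)>\sqrt{-x/6}$ for the relevant ones, and deduces that their first pole moves monotonically over the whole real line. The second part builds an approximate solution of \eqref{eq:dPII} from the limit and two correction terms. Its residual is estimated to order $n^{-4/3}$, separately near the pole and away from it, and the Kantorovich theorem for Newton's method finishes the proof. The lower bound is needed in both parts, as it makes the coefficient $x+6y^2$ of the linearized equation positive.

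\subsubsection*{Comparison arguments}

We will compare solutions through their quotient instead of their difference. All that matters then is that $y''/y=x+2y^2$ increases with $y>0$, and \eqref{eq:dPII} has the same property. In this way we need no approximate solution, no linearization and no input from the isomonodromy theory. The limit does not have to be constructed beforehand either, since its existence follows from the convergence proof.

The use of such monotonicity is classical for sublinear problems, see Krasnosel'skii \cite{Kr} and Brezis and Oswald \cite{BO}, and singular barriers go back to Keller \cite{Ke} and Osserman \cite{Os}. Closest to our method is the work of Karali and Sourdis \cite[Appendix B]{KS}, who constructed the Hastings--McLeod solution with a square root as supersolution and an arch of a sine as subsolution. Discrete versions of both appear below. Sub- and supersolutions were used by Amster and Rogers \cite{AR} for a discretized Ermakov--Painlev\'e II equation on a fixed lattice. For d-PII on the half-line, Van Assche proved uniqueness by a fixed point argument for $t<1$ \cite[Theorem 3.10]{VA1}, and by orthogonal polynomials in general \cite{VA2}.

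What we add to these ideas is a pair of barriers that are valid on the lattice all the way up to the boundary. They rest on the fact that $1/(n-k)$, which is the leading term near the boundary in \cite[Section 6.2]{DH}, equals $1$ at $k=n-1$ and solves \eqref{eq:dPII} exactly when $(k+\varepsilon)/t$ is replaced by $1$.

\section{Statement of results}\label{sec:state}

The first two theorems say that the objects in the double scaling limit are well defined. They correspond to Theorem 2.1 and to part of Theorem 2.3 in \cite{DH}. We prove them anew and do not rely on any result of that paper.

\begin{theorem}\label{thm:discrete}
For all $t,\varepsilon>0$ and $n\geq2$, the problem \eqref{eq:dPII}, \eqref{eq:BC} has exactly one solution with $0<a_k<1$ for $k=0,\ldots,n-2$.
\end{theorem}

To speak of poles we recall that every local solution of \eqref{eq:PII} extends to a meromorphic function on $\mathbb C$ \cite{HL}. Inserting a Laurent series shows that the poles are simple with residue $\pm1$. Hence a solution has its first real pole at $\sigma$, with residue $-1$, if and only if it is regular on $(-\infty,\sigma)$ and
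\begin{equation}\label{eq:right}
  \lim_{x\uparrow\sigma}\,(\sigma-x)\,y(x)=1.
\end{equation}
This translation is the only use we make of the Painlev\'e property.

\begin{theorem}\label{thm:cont}
For each $\sigma\in\mathbb R$ there is exactly one real solution of \eqref{eq:PII} that satisfies
\begin{equation}\label{eq:left}
  y(x)=\sqrt{-x/2}\,(1+o(1)),\qquad x\to-\infty,
\end{equation}
and has its first real pole at $\sigma$, with residue $-1$.
\end{theorem}

We write $y(x;\sigma)$ for this solution. It is called $y_{b(\sigma)}(x)$ in \cite{DH}, where the choice of residue is expressed by $b(\sigma)>0$ (see Remark \ref{rem:b}). Uniqueness is proved in Section \ref{sec:cont} and existence in Section \ref{sec:main}.

Our main tool is the following set of bounds, which hold for all values of the parameters.

\begin{theorem}\label{thm:bounds}
Let $(a_k)$ be the solution from Theorem \ref{thm:discrete} and put $N=\max(n,t)$. Then, for $k=0,\ldots,n-2$,
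\begin{equation}\label{eq:pole}
  \frac1{n-k}-\sqrt{\frac{N+\varepsilon}{t}-1}\;\leq\; a_k\;\leq\;\frac1{n-k}+\sqrt{1-\frac kN},
\end{equation}
and, for every integer $m\geq2$,
\begin{equation}\label{eq:bulk}
  a_k^2\geq 1-\frac{k+m+\varepsilon}{t\cos\frac{\pi}{2m}}.
\end{equation}
\end{theorem}

Theorems \ref{thm:discrete} and \ref{thm:bounds} are proved in Section \ref{sec:discrete}. We can now state the double scaling limit, which is \cite[Theorem 2.5]{DH}.

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$ and $\sigma\in\mathbb R$, and let $(a_k)$ be the solution from Theorem \ref{thm:discrete} with
\[
  t=n-2^{-1/3}\sigma n^{1/3}.
\]
Then, for every $x<0$,
\[
  \lim_{n\to\infty,\ k/n^{1/3}\to x} n^{1/3}a_{n+k}=2^{1/3}\,y\big(2^{1/3}x+\sigma;\sigma\big).
\]
\end{theorem}

The proof is in Section \ref{sec:main}. The upper bound in \eqref{eq:pole} makes the rescaled solutions precompact. Every limit point solves PII and inherits \eqref{eq:right} and \eqref{eq:left} from Theorem \ref{thm:bounds}, and there is at most one such function.

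\section{Proof of uniqueness in Theorem \ref{thm:cont}}\label{sec:cont}

Before taking quotients we have to rule out zeros.

\begin{lemma}\label{lem:positive}
A real solution of \eqref{eq:PII} on $(-\infty,\sigma)$ that tends to $+\infty$ at both ends is positive.
\end{lemma}

\begin{proof}
Let $-\mu$ be the minimum of $y$, attained at $x_1$, and suppose that $\mu\geq0$. Since $y'(x_1)=0$ and $y$ is not the zero solution, we have $\mu>0$. Let $x_0$ be the last point before $x_1$ where $y=\mu$. On $[x_0,x_1]$ we have $|y|\leq\mu$, and $y$ vanishes somewhere. By \eqref{eq:PII}, the function
\[
  E=(y')^2+x(\mu^2-y^2)+\mu^4-y^4
\]
has derivative $\mu^2-y^2$, so that $E(x_1)>E(x_0)$. But $E(x_1)=0$ and $E(x_0)=y'(x_0)^2\geq0$.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $y$ and $z$ be positive solutions of \eqref{eq:PII} on an open interval, with $\limsup y/z\leq1$ at both ends. Then $y\leq z$.
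\end{lemma}

\begin{proof}
If not, $g=\log(y/z)$ attains a positive maximum. At that point $y'/y=z'/z$, and therefore $g''=y''/y-z''/z=2(y^2-z^2)>0$. This is impossible at a maximum.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:cont}]
Two real solutions on $(-\infty,\sigma)$ that satisfy \eqref{eq:right} and \eqref{eq:left} are positive by Lemma \ref{lem:positive}, and their quotient tends to $1$ at both ends. By Lemma \ref{lem:quotient}, each is bounded above by the other.
\end{proof}

\begin{remark}\label{rem:b}
This remark only serves to match our notation with that of \cite{DH}. There the real solutions satisfying \eqref{eq:left} are labeled by $b\in\mathbb R$, following \cite[Theorem 10.2]{FIKN}, in such a way that
\[
  y_b(x)-y_0(x)=b\,(-x)^{-1/4}e^{-\frac{2\sqrt2}{3}(-x)^{3/2}}(1+o(1)),\qquad x\to-\infty.
\]
Here $y_0$ is the Hastings--McLeod solution, which is regular and positive on $\mathbb R$ \cite{HM}. Suppose that $y_b$ has its first real pole at $\sigma$. Then the residue is $-1$ if and only if $b>0$. Indeed, if it is $-1$, the two lemmas give $y_0\leq y_b$ on $(-\infty,\sigma)$, and $y_b\neq y_0$, so $b>0$. Conversely, if $b>0$ then $y_b>y_0$ near $-\infty$. The graphs cannot have a first intersection $s<\sigma$, by Lemma \ref{lem:quotient} on $(-\infty,s)$. So $y_b$ is positive up to the pole and the residue is $-1$. It follows that $y(x;\sigma)=y_{b(\sigma)}(x)$.
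\end{remark}

\section{Proof of Theorems \ref{thm:discrete} and \ref{thm:bounds}}\label{sec:discrete}

\subsection{A comparison principle}

We consider real sequences $v=(v_k)_{k=-1}^{n-1}$ and call the indices $0,\ldots,n-2$ interior. Put $c_k=(k+\varepsilon)/t$ for $k\in\mathbb Z$ and, for interior $k$ with $v_k>0$,
\[
  Q_k(v)=(1-v_k^2)\,\frac{v_{k+1}+v_{k-1}}{2v_k}.
\]
Then \eqref{eq:dPII} reads $Q_k(a)=c_k$. We say that
\begin{itemize}
  \item $v$ is a \emph{subsolution} if $v_k\leq1$ for all $k$, and $Q_k(v)\geq c_k$ for all interior $k$ with $v_k>0$;
  \item $w$ is a \emph{supersolution} if $w_k>0$ for all $k$, $w_{-1}\geq1$, $w_{n-1}\geq1$, and $Q_k(w)\leq c_k$ for all interior $k$.
\end{itemize}
A solution as in Theorem \ref{thm:discrete} is both. The discrete version of Lemma \ref{lem:quotient} is the following.

\begin{lemma}\label{lem:comparison}
If $v$ is a subsolution and $w$ is a supersolution, then $v_k\leq w_k$ for all $k$.
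\end{lemma}

\begin{proof}
Choose $k$ so that $v_k/w_k$ is maximal, and suppose that this maximum exceeds $1$. Then $0<w_k<v_k\leq1$, so $k$ is interior. By maximality $v_{k\pm1}/v_k\leq w_{k\pm1}/w_k$, and we reach the contradiction
\[
  c_k\leq Q_k(v)\leq(1-v_k^2)\,\frac{w_{k+1}+w_{k-1}}{2w_k}<Q_k(w)\leq c_k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Uniqueness follows from Lemma \ref{lem:comparison}. For existence, let $\phi_k\colon[0,\infty)\to[0,1)$ be the inverse of $s\mapsto 2c_ks/(1-s^2)$, for interior $k$. It is continuous and strictly increasing. Keep $a_{-1}=a_{n-1}=1$, start with all other entries equal to $0$, and repeatedly replace all interior entries $a_k$ by $\phi_k(a_{k-1}+a_{k+1})$. The iterates are nondecreasing and bounded by $1$, and their limit satisfies $a_k=\phi_k(a_{k-1}+a_{k+1})<1$, which gives \eqref{eq:dPII}. Since $a_k\geq\phi_k(a_{k-1})$ and $a_{-1}=1$, all entries are positive.
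\end{proof}

\subsection{Three barriers}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
By Lemma \ref{lem:comparison}, it is enough to find a sub- or supersolution for each inequality. Let $p_k=1/(n-k)$. Then $p_{n-1}=1$ and, for interior $k$, we have $0<p_k<1$ and
\begin{equation}\label{eq:exact}
  \frac{p_{k+1}+p_{k-1}}2=\frac{p_k}{1-p_k^2}.
\end{equation}

\emph{The upper bound in \eqref{eq:pole}.} Put $r_k=\sqrt{1-k/N}$ and $w_k=p_k+r_k$. Then $w$ is positive, $w_{-1}\geq r_{-1}\geq1$ and $w_{n-1}\geq p_{n-1}=1$. For interior $k$ we have $1-r_k^2=k/N\leq c_k$, and hence
\[
  1-w_k^2\leq1-p_k^2-r_k^2\leq(1-p_k^2)(1-r_k^2)\leq(1-p_k^2)\,c_k.
\]
By \eqref{eq:exact} and the concavity of $r$,
\[
  0<\frac{w_{k+1}+w_{k-1}}2\leq\frac{p_k}{1-p_k^2}+r_k\leq\frac{w_k}{1-p_k^2}.
\]
Using these two estimates in turn we get $Q_k(w)\leq c_k$, so $w$ is a supersolution.

\medskip
\emph{The lower bound in \eqref{eq:pole}.} Put $\kappa=\sqrt{(N+\varepsilon)/t-1}$ and $v_k=p_k-\kappa\leq 1$. Let $k$ be interior with $v_k>0$. Then $p_k^2\geq v_k^2+\kappa^2$ and $1+\kappa^2\geq c_k$, and hence
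\[
  1-v_k^2\geq1-p_k^2+\kappa^2\geq(1-p_k^2)(1+\kappa^2)\geq(1-p_k^2)\,c_k.
\]
By \eqref{eq:exact},
\[
  \frac{v_{k+1}+v_{k-1}}2=\frac{p_k}{1-p_k^2}-\kappa\geq\frac{v_k}{1-p_k^2}.
\]
Thus $Q_k(v)\geq c_k$, so $v$ is a subsolution.

\medskip
\emph{The bound \eqref{eq:bulk}.} Fix $k$ and put $\theta=\pi/(2m)$. We may assume that the right-hand side $1-c_{k+m}/\cos\theta$ is positive, and we write it as $A^2$ with $0<A<1$. For $-1\leq j\leq n-1$, let $v_j=A\cos((j-k)\theta)$ if $|j-k|\leq m$, and $v_j=0$ otherwise. If $j$ is interior and $v_j>0$, then $|j-k|<m$ and
\[
  Q_j(v)=(1-v_j^2)\cos\theta\geq(1-A^2)\cos\theta=c_{k+m}\geq c_j.
\]
So $v$ is a subsolution, and $a_k\geq v_k=A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $h=(2/n)^{1/3}$, so that $t=n-\sigma/h$, which is positive for large $n$. We use the grid
\[
  x_k=(k-t)h=\sigma-(n-k)h,\qquad k\in\mathbb Z,
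\]
and let $u_n$ be the piecewise linear function that interpolates the values
\[
  u_n(x_k)=a_k/h,\qquad k=-1,\ldots,n-1.
\]
Its domain $[x_{-1},x_{n-1}]$ exhausts $(-\infty,\sigma)$ as $n\to\infty$.

\begin{proposition}\label{prop:limit}
Every subsequence of $(u_n)$ has a further subsequence that converges locally uniformly on $(-\infty,\sigma)$ to a real solution of \eqref{eq:PII} satisfying \eqref{eq:right} and \eqref{eq:left}.
\end{proposition}

\begin{proof}
Write $\sigma_+=\max(\sigma,0)$. We have $(N-t)h=\sigma_+$, and both $th^3$ and $Nh^3$ tend to $2$. In particular, uniformly for bounded $x_k$,
\begin{equation}\label{eq:ck}
  \frac{c_k-1}{h^2}=\frac{x_k+\varepsilon h}{th^3}=\frac{x_k}2+o(1).
\end{equation}
The error terms below are uniform for $x_k$ in compact subsets of $(-\infty,\sigma)$.

\medskip
\emph{The rescaled bounds.} Dividing \eqref{eq:pole} by $h$ gives
\begin{equation}\label{eq:pole2}
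  -\sqrt{\frac{\sigma_+}2}+o(1)\leq u_n(x_k)-\frac1{\sigma-x_k}\leq\sqrt{\frac{\sigma_+-x_k}2}+o(1).
\end{equation}
In \eqref{eq:bulk} we take $m=\lceil1/h\rceil$. Then $x_{k+m}=x_k+1+o(1)$, and $\theta=\pi/(2m)$ satisfies $\theta/h\to\pi/2$. By \eqref{eq:ck},
\begin{equation}\label{eq:bulk2}
  u_n(x_k)^2\geq\frac{(\cos\theta-1)-(c_{k+m}-1)}{h^2\cos\theta}=-\frac{\pi^2}8-\frac{x_k+1}2+o(1).
\end{equation}

\emph{Compactness.} By \eqref{eq:pole2}, the functions $u_n$ are locally uniformly bounded. The slope of $u_n$ jumps at $x_k$ by $hD_k$, where, by \eqref{eq:dPII} and \eqref{eq:ck},
\begin{equation}\label{eq:Dk}
  D_k=\frac{a_{k+1}-2a_k+a_{k-1}}{h^3}=\frac{2a_k(c_k-1+a_k^2)}{h^3(1-a_k^2)}=x_ku_n(x_k)+2u_n(x_k)^3+o(1).
\end{equation}
Fix $\alpha<\beta<\sigma$. On $[\alpha,\beta]$ the slope has $\mathcal O(1/h)$ jumps of size $\mathcal O(h)$, and its mean value is $(u_n(\beta)-u_n(\alpha))/(\beta-\alpha)=\mathcal O(1)$. So it is bounded there, uniformly in $n$. By the Arzel\`a--Ascoli theorem and a diagonal argument, every subsequence has a further subsequence that converges locally uniformly to a continuous function $y\geq0$.

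\medskip
\emph{The limit.} Let $\varphi$ be smooth with compact support in $(-\infty,\sigma)$. For large $n$, integration by parts gives $\int u_n\varphi''\,dx=h\sum_kD_k\varphi(x_k)$. By \eqref{eq:Dk} and the convergence of Riemann sums, this becomes
\[
  \int y\,\varphi''\,dx=\int(xy+2y^3)\,\varphi\,dx
\]
in the limit. Since $xy+2y^3$ is continuous, $y$ is twice continuously differentiable and solves \eqref{eq:PII}. Letting $x_k\to x$ in \eqref{eq:pole2} and \eqref{eq:bulk2}, we find for all $x<\sigma$ that
\[
  -\sqrt{\frac{\sigma_+}2}\leq y(x)-\frac1{\sigma-x}\leq\sqrt{\frac{\sigma_+-x}2},
  \qquad
  y(x)^2\geq-\frac{x+1}2-\frac{\pi^2}8.
\]
The first two of these three inequalities give \eqref{eq:right}. The last two, together with $y\geq0$, give \eqref{eq:left}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of existence in Theorem \ref{thm:cont}]
Proposition \ref{prop:limit} provides a solution with the properties in Theorem \ref{thm:cont}, and by Section \ref{sec:cont} there is no other. Hence the whole sequence $u_n$ converges to $y(\,\cdot\,;\sigma)$, locally uniformly on $(-\infty,\sigma)$. If $k/n^{1/3}\to x<0$, then $x_{n+k}=\sigma+kh\to\sigma+2^{1/3}x<\sigma$, and therefore
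\[
  n^{1/3}a_{n+k}=2^{1/3}u_n(x_{n+k})\longrightarrow2^{1/3}\,y\big(2^{1/3}x+\sigma;\sigma\big). \qedhere
\]
\end{proof}

\begin{remark}
The proof shows that the limit in Theorem \ref{thm:main} is uniform for $x$ in compact subsets of $(-\infty,0)$. Being based on compactness, it does not give the quantitative estimate \cite[Theorem 5.1]{DH} that is an intermediate step in the original proof.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} P. Amster and C. Rogers, \emph{A discretisation of the Ermakov--Painlev\'e II equation: Dirichlet and Robin-type boundary value problems}, arXiv:2508.08411.

\bibitem{BDJ} J. Baik, P. Deift and K. Johansson, \emph{On the distribution of the length of the longest increasing subsequence of random permutations}, J. Amer. Math. Soc. 12 (1999), 1119--1178.

\bibitem{BO} H. Brezis and L. Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. 10 (1986), 55--64.

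\bibitem{DH} M. Duits and D. Holcomb, \emph{A double scaling limit for the d-PII equation with boundary conditions}, arXiv:2304.02918.

\bibitem{FIKN} A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann--Hilbert Approach}, Math. Surveys Monogr. 128, Amer. Math. Soc., 2006.

\bibitem{HM} S. P. Hastings and J. B. McLeod, \emph{A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation}, Arch. Rational Mech. Anal. 73 (1980), 31--51.

\bibitem{HL} A. Hinkkanen and I. Laine, \emph{Solutions of the first and second Painlev\'e equations are meromorphic}, J. Anal. Math. 79 (1999), 345--377.

\bibitem{KS} G. Karali and C. Sourdis, \emph{The ground state of a Gross--Pitaevskii energy with general potential in the Thomas--Fermi limit}, arXiv:1205.5997.

\bibitem{Ke} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10 (1957), 503--510.

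\bibitem{Kr} M. A. Krasnosel'skii, \emph{Positive Solutions of Operator Equations}, Noordhoff, 1964.

\bibitem{Os} R. Osserman, \emph{On the inequality $\Delta u\geq f(u)$}, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{PS} V. Periwal and D. Shevitz, \emph{Unitary-matrix models as exactly solvable string theories}, Phys. Rev. Lett. 64 (1990), 1326--1329.

\bibitem{VA1} W. Van Assche, \emph{Orthogonal Polynomials and Painlev\'e Equations}, Austral. Math. Soc. Lect. Ser. 27, Cambridge University Press, 2018.

\bibitem{VA2} W. Van Assche, \emph{Unique special solution for discrete Painlev\'e II}, arXiv:2308.07011.

\end{thebibliography}

\end{document}
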